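\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PM}{pm}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sP}{\#\mathsf{P}}

\title{Pruning and the complexity of $\psi$-class\\ intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection numbers of $\psi$-classes on the moduli space $\Mbar_{g,n}$ are determined by the Witten--Kontsevich theorem, and many formulas for them are known. We ask whether any formula can be evaluated in polynomial time. We show that computing a single, suitably normalized intersection number is $\sP$-complete, even for unary input. Pruning gives an algorithm with running time $2^{O(\sqrt g)}n^{O(1)}$, and we prove that the exponent $1/2$ is optimal under the counting exponential time hypothesis. The lower bounds come from a $p$-adic analysis of a determinantal formula. It shows that the leading $p$-adic digit of certain intersection numbers counts the partitions of the marked points into triples of equal total degree.
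\end{abstract}

\section{Introduction}

The intersection numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$ of $\psi$-classes on $\Mbar_{g,n}$ link algebraic geometry to integrable systems, hyperbolic geometry and the enumeration of graphs on surfaces. Witten \cite{Wit} conjectured that they are governed by the KdV hierarchy, and Kontsevich \cite{Kon} proved it. Up to explicit factors, they are the leading coefficients of the polynomials that describe Hurwitz numbers \cite{ELSV} and Weil--Petersson volumes \cite{Mir}.

Much work has gone into computing them. There is the recursion of Dijkgraaf, Verlinde and Verlinde \cite{DVV}, and there are formulas for the $n$-point functions by Okounkov \cite{Oko}, Liu and Xu \cite{LX1}, Bertola, Dubrovin and Yang \cite{BDY}, Buryak \cite{Bur}, and Eynard and Lewa\'nski \cite{EL}, among others. For fixed $g$, and for fixed $n$, the numbers can be computed in polynomial time. When both parameters grow, their size is understood in a wide range \cite{Agg}, but no polynomial-time method for the exact value has been found. Thus it has remained open whether these numbers have a formula in the sense of Wilf \cite{Wilf} (see also \cite{Pak}). Hardness results exist for other classical numbers, such as Littlewood--Richardson coefficients with binary input \cite{Nar} and characters of the symmetric group \cite{IPP}; for Schubert calculus see the recent preprint \cite{Sch}. We know of no earlier hardness result for $\psi$-class intersection numbers.

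Our upper bound uses a form of pruning. Do and Norbury \cite{DN} introduced pruned simple Hurwitz numbers, which count branching graphs without leaves, and Hahn \cite{Hahn} extended the notion to double Hurwitz numbers. Hahn's main formula writes a Hurwitz number as a sum over cores, each weighted by the number of ways to put the removed trees back. Two features of this formula have parallels here. The cores are fewer than the original objects, which makes computations shorter. On the other hand, the removed vertices must be distributed among the faces of the core so that each face receives a prescribed total perimeter. This is a bin packing problem.

In this paper we use the first feature for an upper bound, and an analogue of the second appears in a matching lower bound. We prove three results.

\begin{theorem}\label{A}
Intersection numbers can be computed from pruned intersection numbers of the same genus, in total time $2^{O(\sqrt g)}n^{O(1)}$.
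\end{theorem}

The exact statement is Theorem \ref{thm:prune} in Section \ref{sec:pruned}.

\begin{theorem}\label{B}
For primes $p\equiv5\pmod 6$, the leading $p$-adic digit of suitable intersection numbers counts the solutions of an arbitrary instance of the $3$-partition problem.
\end{theorem}

The exact statement is Theorem \ref{thm:cong}, whose proof occupies Section \ref{sec:padic}.

\begin{theorem}\label{C}
Computing normalized intersection numbers is $\sP$-complete. Under the counting exponential time hypothesis, $\sqrt g$ in Theorem \ref{A} cannot be replaced by $g^{1/2-\varepsilon}$ for any $\varepsilon>0$.
\end{theorem}

The exact statement is Theorem \ref{thm:hard} in Section \ref{sec:hard}.

Theorems \ref{B} and \ref{C} are the main results. The identity behind Theorem \ref{A} is a form of a lemma of Itzykson and Zuber \cite{IZ}, and we include it to show that the lower bound is sharp. For Theorem \ref{B} we use a determinantal expansion, where divisibility by $p$ decides which edges are removed. Modulo the right power of $p$ only one core survives, and what is left is a bin packing problem. The $p$-adic estimates rest on congruences of Dwork's type \cite{Dwo}. Denominators of intersection numbers were studied earlier by Liu and Xu \cite{LX2}. The results we quote are collected in Section \ref{sec:prelim}.

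\section{Preliminaries}\label{sec:prelim}

\subsection{Intersection numbers}

\begin{definition}
Let $d=(d_1,\dots,d_n)$ be non-negative integers with $\sum d_i=3g-3+n$, where $g\ge0$ is an integer and $2g-2+n>0$. We put
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
For all other lists of integers the symbol is zero. We write $D_i=2d_i+1$, $D_B=\sum_{i\in B}D_i$, $d_B=(d_i)_{i\in B}$ and
\[
[d]=[d_1,\dots,d_n]=D_1!!\cdots D_n!!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle .
\]
\end{definition}

\begin{theorem}[\cite{Wit,Kon,DVV}]\label{thm:dvv}
We have $[0,0,0]=1$ and $[1]=\frac18$. Every other bracket with non-negative entries satisfies
\[
[e,d]=\sum_{j=1}^nD_j\,[d_1,\dots,d_j+e-1,\dots,d_n]
+\frac12\sum_{\substack{a+b=e-2\\a,b\ge0}}\Big([a,b,d]+\sum_{I\sqcup J=\{1,\dots,n\}}[a,d_I][b,d_J]\Big).
\]
\end{theorem}

The cases $e=0$ and $e=1$ are the string and dilaton equations. Call $\chi=2g-2+n$ the \emph{level} of a bracket with $n$ entries and genus $g$. In each term on the right, the levels add up to one less than the level on the left. By induction, $8^{\chi}[d]$ is a non-negative integer.

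\subsection{Two determinantal formulas}

Let $Z$ be the exponential of $\sum_{n,d}\frac1{n!}[d]\,q_{D_1}\cdots q_{D_n}$. We regard the Schur functions $s_\lambda$ as polynomials in $q_1,q_2,\dots$ through $\sum_m s_{(m)}z^m=\exp\sum_mq_mz^m$, and we use Frobenius notation for partitions. Define
\[
a_m=\prod_{j=0}^{m-1}\frac{(6j+1)(6j+5)}{24(j+1)},\qquad
b_m=\prod_{j=0}^{m-1}\frac{(6j-1)(6j+7)}{24(j+1)}=\frac{1+6m}{1-6m}\,a_m,
\]
and put $a(x)=\sum a_mx^{3m}$ and $b(x)=\sum b_mx^{3m}$.

\begin{theorem}[\cite{Kon,KS}; see \cite{Zhou,BY}]\label{thm:schur}
There is a power series $C(x,y)=\sum c_{\alpha,\beta}x^\alpha y^\beta$ with
\begin{equation}\label{eq:C}
(x^2-y^2)\,C(x,y)=x\,a(x)b(y)-y\,a(y)b(x)-(x-y).
\end{equation}
The coefficient of $s_{(\alpha_1,\dots,\alpha_l|\beta_1,\dots,\beta_l)}$ in $Z$ is $\det(c_{\alpha_i,\beta_j})_{i,j\le l}$.
\end{theorem}

Since $Z$ involves only the $q_m$ with $m$ odd, we set the others to zero. The matrix $S=(s_{(\alpha|\beta)})$ of hook Schur functions then satisfies
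\begin{equation}\label{eq:hook}
1+(x+y)\sum_{\alpha,\beta}s_{(\alpha|\beta)}x^\alpha y^\beta=\exp\sum_{m\text{ odd}}q_m(x^m+y^m)
\end{equation}
(see \cite[I.3]{Mac}), so it is symmetric. With $c=(c_{\alpha,\beta})$, Giambelli's formula and the Cauchy--Binet formula give
\begin{equation}\label{eq:det}
Z=\det(1+cS).
\end{equation}
Give $q_m$ the degree $m$. Modulo terms above any fixed degree, $S$ has finitely many non-zero entries. All determinants and traces below are therefore finite.

The second formula concerns three marked points. Put $P_m=\frac{(6m-1)!!}{24^m\,m!}$ and
\[
f_{0,m}=\frac{1+6m}{1-6m}P_m,\qquad f_{1,m}=P_m,\qquad f_{2,m}=(1+6m)P_m,\qquad f_i(y)=\sum_{m\ge0}f_{i,m}\,y^{3m+i}.
\]

\begin{theorem}[\cite{BDY}]\label{thm:three}
With $i=0,1,2$ and $j=1,2,3$, we have
\[
\sum_{d_1,d_2,d_3}[d_1,d_2,d_3]\,y_1^{d_1}y_2^{d_2}y_3^{d_3}=\frac{\det\big(f_i(y_j)\big)}{\det\big(y_j^{\,i}\big)}.
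\]
\end{theorem}

This is the case $n=3$ of the trace formula in \cite{BDY}. The trace of a product of three traceless $2\times2$ matrices is a constant multiple of the determinant of their coordinates, and $[0,0,0]=1$ fixes the constant.

\subsection{Counting complexity}

The input is always the list $d$ written in unary, so its length has order $g+n$. Hardness refers to polynomial-time Turing reductions. The \emph{counting exponential time hypothesis} (\#ETH) says that, for some $\delta>0$, the satisfying assignments of $3$-CNF formulas in $N$ variables cannot be counted in time $O(2^{\delta N})$. It follows from the usual exponential time hypothesis. We write $\PM(G)$ for the number of perfect matchings of a graph $G$.

\begin{theorem}[\cite{Val}, \cite{DHMTW}]\label{thm:perm}
Computing $\PM(G)$ for bipartite graphs $G$ is $\sP$-hard. Under \#ETH it cannot be done in time $2^{o(m/\log m)}$, where $m$ is the number of edges.
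\end{theorem}

\section{Pruned intersection numbers}\label{sec:pruned}

We first remove the insertions $\tau_0$ and $\tau_1$. Genus $0$ and genus $1$ have classical closed formulas, so we assume $g\ge2$ in this section.

\begin{definition}
An intersection number $\langle\tau_{e_1}\cdots\tau_{e_l}\rangle$ is \emph{pruned} if all $e_j\ge2$. For an arbitrary list $e$ of non-negative integers, let $J(e)=\{i:e_i\ge2\}$, and let $n_0(e)$ and $n_1(e)$ be the numbers of its zeros and ones.
\end{definition}

A pruned number of genus $g$ has $\sum(e_j-1)=3g-3$, so these numbers are indexed by the partitions of $3g-3$. We write $z^{\overline m}=z(z+1)\cdots(z+m-1)$.

\begin{theorem}\label{thm:prune}
Let $g\ge2$ and $\sum d_i=3g-3+n$. Then
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle=\sum_{e}\Big\langle\prod_{j\in J(e)}\tau_{e_j}\Big\rangle\,
\big(2g-3+|J(e)|\big)^{\overline{n_1(e)}}\,\frac{n_0(e)!}{\prod_i(d_i-e_i)!},
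\]
where $e$ runs over the lists with $0\le e_i\le d_i$ and $\sum_{j\in J(e)}(e_j-1)=3g-3$. This number can be computed in time $2^{O(\sqrt g)}n^{O(1)}$.
\end{theorem}

\begin{example}
For $d=(0,2,4)$ the lists $e$ are $(0,2,3)$, $(0,0,4)$ and $(0,1,4)$. Hence
\[
\langle\tau_0\tau_2\tau_4\rangle=\langle\tau_2\tau_3\rangle+\langle\tau_4\rangle+2\langle\tau_4\rangle=\frac{29}{5760}+\frac{3}{1152}=\frac{11}{1440}.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:prune}]
Let $F_n=\sum_d\langle\tau_{d_1}\cdots\tau_{d_n}\rangle x^d$ be the generating polynomial in genus $g$, and let $X=x_1+\dots+x_n$. For $J\subset\{1,\dots,n\}$ let $F^{\rm pr}_J$ be the generating polynomial of the pruned numbers of genus $g$ in the variables $x_j$, $j\in J$, with $F^{\rm pr}_\emptyset=0$. The formula is the coefficient of $x^d$ in the identity
\begin{equation}\label{eq:forest}
F_n=\sum_{J\cap K=\emptyset}F^{\rm pr}_J\;(2g-3+|J|)^{\overline{|K|}}\;X^{n-|J|-|K|}\prod_{i\in K}x_i .
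\end{equation}
The power of $X$ plays the role of the forest polynomial in \cite{Hahn}.

We prove \eqref{eq:forest} by induction, the case $n=1$ being clear. Let $G_n$ be the right side. Setting $x_n=0$ gives $(x_1+\dots+x_{n-1})G_{n-1}$, as in the string equation. In the coefficient of $x_n^1$, the term $(J,K)$ of $G_{n-1}$ appears with the factor
\[
(2g-3+|J|+|K|)+(n-|J|-|K|)=2g-2+(n-1),
\]
as in the dilaton equation. By symmetry, $F_n$ and $G_n$ agree on all monomials in which some exponent is $0$ or $1$. A term with $|J|<n$ has degree at most $n-|J|$ in the $n-|J|$ variables outside $J$, so it contains no other monomials. The term with $|J|=n$ supplies exactly the remaining monomials of $F_n$.

For the algorithm, first tabulate all brackets of level at most $5g-5$ by Theorem \ref{thm:dvv}. This includes the pruned numbers of genus $g$. Each such bracket is a multiset of $O(g)$ integers with sum $O(g)$, so there are $2^{O(\sqrt g)}$ of them. The sum over $I\sqcup J$ has $2^{O(\sqrt g)}$ terms once it is grouped by sub-multisets. By induction on the level, all values have $O(g^2)$ bits.

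Next expand $\prod_i\sum_{e=0}^{d_i}z_e/(d_i-e)!$ one factor at a time, with $z_0=1$. Discard the monomials $\prod z_e^{m_e}$ with $\sum_{e\ge2}(e-1)m_e>3g-3$. At most $(n+1)2^{O(\sqrt g)}$ monomials remain. The formula is a linear combination of their coefficients with known weights.
\end{proof}

\section{Pruning modulo a prime}\label{sec:padic}

Pruned numbers admit no further reduction of this kind over $\mathbb Q$, but they do modulo powers of a prime. Throughout this section $p=6r+5$ is a prime, $\ord$ is the $p$-adic valuation, and \emph{integral} means $p$-integral. We put
\[
h=3r+1=\frac{p-3}2,\qquad \kappa=\frac{(p-2)!!}{24^{r+1}(r+1)!}.
\]
Note that $\ord\kappa=0$.

\begin{definition}
For integers $\xi_1,\dots,\xi_{3k}$, let $N(\xi)$ be the number of set partitions of $\{1,\dots,3k\}$ into triples $B$ with $\xi_B:=\sum_{i\in B}\xi_i=0$.
\end{definition}

\begin{theorem}\label{thm:cong}
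Let $p>3k$, and let $\xi_1,\dots,\xi_{3k}$ be integers with sum zero and $|\xi_i|\le r/4$. Put $d_i=7r+5+\xi_i$. Then
\[
[d_1,\dots,d_{3k}]\equiv(-1)^{k-1}(k-1)!\,(4\kappa p^2)^k\,N(\xi)\pmod{p^{2k+1}}.
\]
\end{theorem}

\begin{remark}
This intersection number is pruned and has genus $k(7r+4)+1$. Each $D_i!!$ contains exactly one factor $p$. So $p^k$ divides the denominator of $\langle\tau_{d_1}\cdots\tau_{d_{3k}}\rangle$ if and only if $p$ does not divide $N(\xi)$.
\end{remark}

The plan is as follows. Formula \eqref{eq:det} expresses $[d]$ as a sum over necklaces. We split each edge into a core part and a part that is highly divisible by $p$, and we contract the edges of the second kind. The marked points then fall into blocks, and the valuation of a block is bounded below by a step function of its total degree. The degrees are chosen so that only triples of one exact size attain the minimum. We begin with the splitting. Put
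\[
\phi(x)=\sum_{J=0}^{p-1}a_{Jp}\,x^{3Jp},\qquad \bar C(x,y)=\sum_{\alpha,\beta\le h}c_{\alpha,\beta}x^\alpha y^\beta,
\]
and define $c'=(c'_{\alpha,\beta})$ by $\sum c'_{\alpha,\beta}x^\alpha y^\beta=C-\phi(x)\phi(y)\bar C$.

\begin{lemma}\label{lem:split}
We have $\ord a_{Jp}\ge J$ for $J<p$, the polynomial $\bar C$ is integral, and
\[
\ord c'_{\alpha,\beta}\ge\frac{\alpha+\beta+1}{3p}\qquad\text{whenever }\alpha+\beta+2<3p^2 .
\]
\end{lemma}

\begin{proof}
For a power series $f$, let $w(f)$ be the minimum of $\ord\gamma-(\alpha+\beta)/3p$ over its terms $\gamma x^\alpha y^\beta$ of degree less than $3p^2$. Then $w(f\tilde f)\ge w(f)+w(\tilde f)$ and $w(f+\tilde f)\ge\min(w(f),w(\tilde f))$.

Let $0\le J,s<p$. The product defining $a_{Jp}$ has at least $2J$ factors $p$ in the numerator and exactly $J$ in the denominator. Hence $\ord a_{Jp}\ge J$ and $w(\phi)\ge0$. The quotient
\[
\frac{a_{Jp+s}}{a_{Jp}}=\prod_{j=0}^{s-1}\frac{(6Jp+6j+1)(6Jp+6j+5)}{24(Jp+j+1)}
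\]
is integral and congruent to $a_s$ modulo $p$. The factors with $j=r$ and $j=5r+4$ are divisible by $p$. So the quotient has order at least $1$ for $s>r$, and at least $2$ for $s>5r+4$. Since $b_{Jp}/a_{Jp}\equiv1$, the same argument shows that $b_{Jp+s}/a_{Jp}\equiv b_s\pmod p$. This quotient has order at least $1$ for $s>r+1$, and at least $2$ for $s>5r+3$.

Put $\bar a=\sum_{s\le r}a_sx^{3s}$ and $\bar b=\sum_{s\le r+1}b_sx^{3s}$. The coefficient of $x^{3(Jp+s)}$ in $a-\phi\bar a$ has order at least $J+1$, and at least $J+2$ if $s>5r+4$. The same holds for $b-\phi\bar b$ with the threshold $5r+3$. Therefore
\[
w(\phi\bar a)\ge-\frac rp,\quad w(\phi\bar b)\ge-\frac{r+1}p,\quad
w(a-\phi\bar a)\ge\frac{r+1}p,\quad w(b-\phi\bar b)\ge\frac{r+2}p .
\]
Write $\phi_2=\phi(x)\phi(y)$. It follows that $w\big(a(x)b(y)-\phi_2\,\bar a(x)\bar b(y)\big)\ge0$. Let $M=x\,a(x)b(y)-y\,a(y)b(x)$, and let $\bar M$ be the same expression formed with $\bar a$ and $\bar b$. Then
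\begin{equation}\label{eq:M}
w(M-\phi_2\bar M)\ge-\frac1{3p}.
\end{equation}

The polynomial $\bar M$ has total degree at most $p-1$ and degree at most $h+2$ in each variable. In total degrees up to $p-1$, the series $M$ is integral and congruent to $\bar M$ modulo $p$. Exact division of a homogeneous polynomial by $x^2-y^2$ does not lower the minimal order of its coefficients. So by \eqref{eq:C}, the part of $C$ of degree at most $p-3=2h$ is integral, and its reduction modulo $p$ has degree at most $h$ in each variable. Hence $\bar C$ is integral and
\[
\bar M=x-y+(x^2-y^2)\bar C+pE
\]
for an integral polynomial $E$ of degree at most $p-1$. Using \eqref{eq:C} again, we get
\[
(x^2-y^2)(C-\phi_2\bar C)=(M-\phi_2\bar M)+(x-y)(\phi_2-1)+p\,\phi_2E .
\]
Each of the three summands has $w\ge-1/3p$, the first by \eqref{eq:M}. So the homogeneous part of degree $\alpha+\beta+2$ has order at least $(\alpha+\beta+1)/3p$. Dividing it by $x^2-y^2$ gives the claim.
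\end{proof}

Let $\bar c=(c_{\mu,\nu})_{0\le\mu,\nu\le h}$. Let $\Phi$ be the matrix whose entry $\Phi_{\alpha,\mu}$, for $\alpha\ge0$ and $0\le\mu\le h$, is the coefficient of $x^{\alpha-\mu}$ in $\phi$. Then
\begin{equation}\label{eq:split}
c=\Phi\,\bar c\,\Phi^{\mathsf T}+c',\qquad \ord\Phi_{\alpha,\mu}\ge\frac{\alpha-\mu}{3p}.
\end{equation}

\begin{construction}
Fix $d=(d_1,\dots,d_n)$. For a non-empty set $A\subset\{1,\dots,n\}$, let $T_A$ be the matrix of coefficients of the polynomial
\[
\frac1{x+y}\prod_{i\in A}(x^{D_i}+y^{D_i}).
\]
Its entries are integers, and they vanish unless $\alpha+\beta+1=D_A$. A \emph{necklace} is a cyclic sequence of non-empty sets $A_1,\dots,A_l$, its \emph{beads}, which partition $\{1,\dots,n\}$. Consecutive beads are joined by an edge. A bead $A$ carries the matrix $T_A$, and an edge carries $c$. We prune a necklace as follows.
\begin{enumerate}
\item Expand each edge by \eqref{eq:split} into a \emph{core edge} $\Phi\bar c\Phi^{\mathsf T}$ and a \emph{light edge} $c'$.
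\item Contract all light edges. This merges the beads into \emph{blocks}.
\end{enumerate}
If a core edge is present, the result is a necklace of blocks joined by core edges. The total weight of the ways to fill a block $B$ is the $(h+1)\times(h+1)$ matrix
\[
\Theta_B=\sum_{l\ge1}(-1)^{l-1}\sum_{A_1\sqcup\dots\sqcup A_l=B}\Phi^{\mathsf T}\,T_{A_1}c'\,T_{A_2}\cdots c'\,T_{A_l}\,\Phi .
\]
Here and below, such sums run over ordered partitions into non-empty sets. The matrix $\Theta_B$ depends only on $p$ and $d_B$.
\end{construction}

\begin{proposition}\label{prop:neck}
Let $n<p$ and $D:=D_1+\dots+D_n<3p^2-1$. Then
\begin{equation}\label{eq:neck}
[d]=R+\sum_{l=1}^n\frac{(-1)^{l-1}}{l}\sum_{B_1\sqcup\dots\sqcup B_l=\{1,\dots,n\}}\tr\big(\bar c\,\Theta_{B_1}\cdots\bar c\,\Theta_{B_l}\big),
\end{equation}
where
\begin{equation}\label{eq:ord}
\ord R\ge\frac D{3p}\qquad\text{and}\qquad\ord(\Theta_B)_{\mu,\nu}\ge\frac{D_B-1-\mu-\nu}{3p}.
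\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:det}, \eqref{eq:split} and the identity $\det(1+XY)=\det(1+YX)$, we have
\[
Z=\det(1+c'S)\,\det(1+\bar c\,\Theta),\qquad \Theta=\Phi^{\mathsf T}S(1+c'S)^{-1}\Phi .
\]
Substitute $q_m=\sum_{i:D_i=m}\epsilon_i$, where the $\epsilon_i$ are commuting variables with $\epsilon_i^2=0$, and write $\epsilon^A=\prod_{i\in A}\epsilon_i$. The coefficient of $\epsilon_1\cdots\epsilon_n$ in $\log Z$ is then $[d]$. By \eqref{eq:hook} we have $S=\sum_{A\ne\emptyset}\epsilon^AT_A$, and hence $\Theta=\sum_{B\neq\emptyset}\epsilon^B\Theta_B$. Expanding $\log\det=\tr\log$ gives \eqref{eq:neck} with
\[
R=\sum_{l=1}^n\frac{(-1)^{l-1}}l\sum_{A_1\sqcup\dots\sqcup A_l=\{1,\dots,n\}}\tr(c'T_{A_1}\cdots c'T_{A_l}).
\]

In a non-zero term of $R$ or of $(\Theta_B)_{\mu,\nu}$, the indices $(\alpha_j,\beta_j)$ of $T_{A_j}$ satisfy $\alpha_j+\beta_j+1=D_{A_j}$. The bound on $D$ ensures that Lemma \ref{lem:split} applies to every entry of $c'$ that occurs. A term of $(\Theta_B)_{\mu,\nu}$ therefore has order at least
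\[
\frac1{3p}\Big((\alpha_1-\mu)+\sum_{j<l}(\beta_j+\alpha_{j+1}+1)+(\beta_l-\nu)\Big)=\frac{D_B-1-\mu-\nu}{3p}.
\]
For a term of $R$ the corresponding cyclic sum is $D/3p$, and $1/l$ is integral because $l<p$.
\end{proof}

\begin{example}
Let $p=11$, so that $h=4$, and take $d=(4,4)$. By \eqref{eq:ord}, only the terms with two singleton blocks and all indices equal to $4$ survive modulo $11$. Comparing with $d=(4)$ gives $[4,4]\equiv-[4]^2$. Indeed, $\langle\tau_4\tau_4\rangle=607/1451520$ and $-\langle\tau_4\rangle^2=-1/1152^2$ are both congruent to $6$ modulo $11$.
\end{example}

It remains to find the weight of a single triple.

\begin{lemma}\label{lem:triple}
If $d_1+d_2+d_3=21r+15$ and $3r+2\le d_i\le9r+6$ for all $i$, then
\[
[d_1,d_2,d_3]\equiv4\kappa p^2\pmod{p^3}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:three}, we need the coefficient of $y^d$ in
\[
\sum_{m_0+m_1+m_2=7r+5}f_{0,m_0}f_{1,m_1}f_{2,m_2}\;\frac{\det\big(y_j^{3m_i+i}\big)}{\det\big(y_j^{\,i}\big)} .
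\]
Each quotient of determinants is zero or a Schur polynomial up to sign, so it has integer coefficients. The numbers $f_{i,m}$ with $m<p$ are integral.

First consider the terms in which some $m_i\ge p$. Since $7r+5=p+r$, we have $m_i=p+s$ with $s\le r$. Here $\ord P_p\ge2$ and $f_{i,p+s}/P_p\equiv f_{i,s}\pmod p$. Multiplying one row of the determinant by $y_j^{3p}$ and summing over the three rows multiplies the determinant by $\sum_jy_j^{3p}$. So modulo $p^3$ these terms add up to $P_p\sum_jy_j^{3p}$ times a polynomial. This has no monomial $y^d$, since all $d_i<3p$.

Now let all $m_i<p$. We count odd multiples of $p$ in the numerators $(6m+1)(6m-3)!!$, $(6m-1)!!$ and $(6m+1)!!$ of $f_{0,m}$, $f_{1,m}$ and $f_{2,m}$. This shows that $\ord f_{i,m}\le e$ forces $m$ to be at most the entry of the following table.
\[
\begin{array}{c|ccc}
&i=0&i=1&i=2\\\hline
e=0&r+1&r&r\\
e=1&3r+2&3r+2&3r+2\\
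e=2&5r+3&5r+4&5r+3
\end{array}
\]
Thus only two triples $(m_0,m_1,m_2)$ with sum $7r+5$ can have total order at most $2$, namely $(r+1,5r+4,r)$ and $(r+1,3r+2,3r+2)$. Their quotients of determinants are the Schur polynomials $s_{(15r+11,\,3r+2,\,3r+2)}$ and $s_{(9r+6,\,9r+6,\,3r+3)}$, both with sign $+$. In the degree at hand, the first is the sum of all monomials with every exponent at least $3r+2$. The second is the sum of all monomials with every exponent at most $9r+6$. Each contains $y^d$ once, so modulo $p^3$ we have
\[
[d]\equiv\frac{f_{0,r+1}}{24^{p-1}}\left(\frac{(p-4)!!\,(5p-2)!!}{r!\,(5r+4)!}+\frac{(3p-4)!!\,(3p-2)!!}{(3r+2)!^2}\right).
\]

Let $U=(p-2)!!$. By Wilson's theorem, both denominators in the bracket and also $U^2$ are congruent to $(-1)^{r+1}$ modulo $p$. The odd numbers strictly between two consecutive odd multiples of $p$ have product $-1$ modulo $p$. Hence, modulo $p$,
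\[
(p-4)!!\equiv-\frac U2,\qquad\frac{(3p-2)!!}p\equiv-U,\qquad\frac{(3p-4)!!}p\equiv\frac U2,\qquad\frac{(5p-2)!!}{p^2}\equiv3U .
\]
The bracket is therefore $(-\frac32-\frac12)p^2=-2p^2$ modulo $p^3$. Finally $f_{0,r+1}=-(p+2)\kappa\equiv-2\kappa$ and $24^{p-1}\equiv1$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
We have $D_i=14r+11+2\xi_i$ and $D=k(7p-2)<3p^2-1$, so Proposition \ref{prop:neck} applies. Since $D/3p>2k$, the term $R$ vanishes modulo $p^{2k+1}$.

Valuations of rational numbers are integers, and $\mu+\nu\le p-3$. So by \eqref{eq:ord} every entry of $\Theta_B$ has order at least
\[
j_B=\Big\lceil\frac{D_B-p+2}{3p}\Big\rceil .
\]
We compare $j_B$ with $\frac23|B|$, using $D_i\ge\frac{27}2r+11$.
\begin{itemize}
\item If $|B|=1$, then $j_B\ge1>\frac23$.
\item If $|B|=2$, then $D_B-p+2\ge21r+19>3p$, so $j_B\ge2>\frac43$.
\item If $|B|=3$, then $D_B-p+2=6p+2\xi_B>3p$. So $j_B\ge2$, and $j_B\ge3$ if $\xi_B>0$.
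\item If $|B|\ge4$, then $D_B-p+2-2p|B|\ge|B|(\frac32r+1)-6r-3>0$, so $j_B>\frac23|B|$.
\end{itemize}
The matrix $\bar c$ and the factor $1/l$ are integral. Hence a term of \eqref{eq:neck} has order at least $2k+1$ unless all its blocks are triples with $\xi_B\le0$. As the $\xi_i$ sum to zero, these triples must all have $\xi_B=0$.

For such a triple, \eqref{eq:ord} reads $\ord(\Theta_B)_{\mu,\nu}\ge2+(2h-\mu-\nu)/3p$. So only the entry $\mu=\nu=h$ matters. Put $\theta_B=c_{h,h}(\Theta_B)_{h,h}$. Each set partition into $k$ triples can be ordered in $k!$ ways, and we obtain
\[
[d]\equiv(-1)^{k-1}(k-1)!\sum_{\pi}\prod_{B\in\pi}\theta_B\pmod{p^{2k+1}},
\]
where $\pi$ runs over the partitions counted by $N(\xi)$. The case $k=1$ of this congruence, applied to $d_B$, gives $\theta_B\equiv[d_B]\pmod{p^3}$. By Lemma \ref{lem:triple}, $\theta_B\equiv4\kappa p^2\pmod{p^3}$ for each such triple, and the theorem follows.
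\end{proof}

\section{Hardness of intersection numbers and connection to perfect matchings}\label{sec:hard}

We now encode perfect matchings as partitions into triples.

\begin{theorem}\label{thm:hard}
\begin{enumerate}[(i)]
\item The function $d\mapsto8^{2g-2+n}[d]$, with $d$ in unary, is $\sP$-complete. In particular, computing $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$ is $\sP$-hard.
\item Under \#ETH, there is no $\varepsilon>0$ for which $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$ can be computed in time $2^{O(g^{1/2-\varepsilon})}(g+n)^{O(1)}$.
\end{enumerate}
Both lower bounds already hold for pruned intersection numbers.
\end{theorem}

The genus that we need depends on how economically a graph can be described by sums of integers.

\begin{definition}
Let $G$ be a bipartite graph with sides $V_1$ and $V_2$. A \emph{separating labelling of height} $H\ge1$ is a map $\ell:V_1\sqcup V_2\to\{0,\dots,H\}$ with the following property. If $uv$ is an edge and $\ell(u')+\ell(v')=\ell(u)+\ell(v)$, where $u,u'\in V_1$ and $v,v'\in V_2$, then $u'=u$ and $v'=v$.
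\end{definition}

We may assume that $|V_1|=|V_2|$ and that no vertex is isolated, since otherwise $\PM(G)=0$. The next proof uses marked and unmarked copies of vertices, a device taken from the reduction to $4$-partition in \cite{GJ}.

\begin{proposition}\label{prop:red}
Let $G$ have $k$ edges and a given separating labelling of height $H$. Then $\PM(G)$ can be computed in time $(k+H)^{O(1)}$ from $O(k+H)$ pruned intersection numbers, each with $n=3k$ and $g=O(k(k+H))$.
\end{proposition}

\begin{proof}
Take one item for each edge. For each vertex $z$ take $\deg z$ items, exactly one of which is marked. This makes $3k$ items. Put $K=20H$, and let $\delta$ be $1$ for marked items and $0$ for the others. Give the items the values
\[
\xi=\begin{cases}
K+3\ell(u)+\delta&\text{for an item of }u\in V_1,\\
3K+3\ell(v)-\delta&\text{for an item of }v\in V_2,\\
-4K-3\ell(u)-3\ell(v)&\text{for the item of an edge }uv.
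\end{cases}
\]
These values sum to zero and satisfy $|\xi|\le86H$.

Each value lies within $6H$ of $K$, $3K$ or $-4K$. So a triple with sum zero has one item of each kind. Reduction modulo $3$ shows that its two vertex items are both marked or both unmarked. As $\ell$ is separating, they belong to the two ends of the edge in the triple. Conversely, every such triple has sum zero.

A partition into triples with sum zero thus assigns the items of each vertex bijectively to the edges at that vertex. The only condition is that the edges receiving marked items form a perfect matching. Hence
\[
N(\xi)=\PM(G)\prod_z(\deg z-1)!\,.
\]

Let $Y$ be a sufficiently large constant multiple of $k+H$. Every prime $p=6r+5$ in $(Y,2Y]$ then has $p>3k$ and $r/4\ge86H$. For each of them, Theorem \ref{thm:cong} gives $\PM(G)$ modulo $p$ from one pruned intersection number of genus $k(7r+4)+1$. Here we use that $4\kappa$, $(k-1)!$ and all $(\deg z-1)!$ are units modulo $p$. By the prime number theorem for arithmetic progressions, the product of these primes is $e^{(1/2+o(1))Y}$. This exceeds $2^k\ge\PM(G)$, so the Chinese remainder theorem recovers $\PM(G)$.
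\end{proof}

For part (ii) we need labellings of almost linear height. We obtain them by combining routing in permutation networks \cite{Ben} with Behrend's convexity argument \cite{Beh}.

\begin{lemma}\label{lem:label}
Fix an integer $t\ge2$. From a bipartite graph $G$ with $m$ edges one can construct, in polynomial time, a bipartite graph $G'$ with $O(m)$ edges and $\PM(G')=\PM(G)$, together with a separating labelling of $G'$ of height $O(m^{1+6/t})$. The implied constants depend on $t$.
\end{lemma}

\begin{proof}
Replace a vertex of degree greater than $3$ by a path with three vertices. Give two of its edges to one end of the path and the rest to the other end. This preserves bipartiteness and the number of perfect matchings. Repeating it, we may assume that all degrees are at most $3$, and there are still $O(m)$ edges. By K\H{o}nig's theorem, the edges split into three matchings, which we call colours. Embed each of $V_1$ and $V_2$ in $\Omega=\{0,\dots,Q-1\}^t$, where $Q=O(m^{1/t})$. Extend each colour to a permutation of $\Omega$.

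Every permutation of $\Omega$ is a product of $2t-1$ permutations that change only the coordinates $1,2,\dots,t,\dots,2,1$, respectively. To see this, write $\Omega=\{0,\dots,Q-1\}\times\Omega'$. Joining the $\Omega'$-component of each point to that of its image gives a $Q$-regular bipartite multigraph, which splits into $Q$ perfect matchings. First change the first coordinate of each point to the number of its matching. Then permute each slice, using induction on $t$. Finally correct the first coordinate.

Form $G'$ by replacing each edge with a path of length $2t-1$ that follows this factorization. As the length is odd, $G'$ is bipartite and $\PM(G')=\PM(G)$. Each vertex $z$ of $G'$ has a position $\omega(z)\in\Omega$. It also has a type, which is either its side in $G$, or its colour together with its place on the path. There are at most $6t$ types, and type and position determine the vertex. Each edge changes at most one coordinate of the position. For the edges at $z$, this coordinate is one of at most two that depend only on the type of $z$. Let $\sigma(z)<6tQ^2$ encode the type of $z$ and those coordinates of $\omega(z)$.

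Give $z$ the vector $(\omega(z),\|\omega(z)\|^2,\sigma(z),0)$ if it lies on the first side of $G'$, and the vector $(\omega(z),\|\omega(z)\|^2,0,\sigma(z))$ otherwise. Let $uv$ be an edge that changes only coordinate $j$. Suppose that the vectors of $u'$ and $v'$ have the same sum as those of $u$ and $v$, with $u,u'$ on the first side and $v,v'$ on the second. The last two entries show that $u'$ has the same type and the same $j$-th coordinate as $u$, and likewise for $v'$ and $v$. By the parallelogram law,
\[
\|\omega(u')-\omega(v')\|^2=\|\omega(u)-\omega(v)\|^2=(\omega(u)_j-\omega(v)_j)^2=(\omega(u')_j-\omega(v')_j)^2 .
\]
Hence $\omega(u')-\omega(v')=\omega(u)-\omega(v)$. The sums of the positions agree as well, so $u'=u$ and $v'=v$.

Read the vectors as integers in a mixed radix, with each radix twice the range of the corresponding entry. Adding two of them causes no carries. This gives a separating labelling of height $O(Q^{t+6})=O(m^{1+6/t})$.
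\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
(i) Multiply Theorem \ref{thm:dvv} by $8^\chi$. This gives a recursion for the integers $8^\chi[d]$ with coefficients $8D_j$ and $4$, and with initial values $8$ and $1$. Unfolding it, always at the first entry, writes $8^\chi[d]$ as a weighted count of trees with $\chi$ nodes. Each node records one choice of a term, which takes polynomially many bits. The weights are products of small positive integers, so the function lies in $\sP$.

For hardness, let $G$ have the sides $\{u_1,\dots,u_s\}$ and $\{v_1,\dots,v_s\}$. Then $\ell(u_i)=i$ and $\ell(v_j)=sj$ define a separating labelling of height $s^2$. The claim follows from Proposition \ref{prop:red} and Theorem \ref{thm:perm}.

(ii) Suppose that such an algorithm exists, where we may take $\varepsilon<\frac12$. Choose $t$ with $\eta:=(2+6/t)(\frac12-\varepsilon)<1$. By Lemma \ref{lem:label} and Proposition \ref{prop:red}, the perfect matchings of a bipartite graph with $m$ edges can be counted from polynomially many pruned intersection numbers with $n=O(m)$ and $g=O(m^{2+6/t})$. The total time is $2^{O(m^\eta)}$, which contradicts Theorem \ref{thm:perm}.
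\end{proof}

\begin{remark}
Up to explicit factors, the top-degree coefficients of the Weil--Petersson volume polynomials \cite{Mir} and of the pruned simple Hurwitz polynomials \cite{DN} are $\psi$-class intersection numbers. Computing a prescribed coefficient of either family is therefore $\sP$-hard as well. All these lower bounds concern exact values and say nothing about approximation.
\end{remark}

\end{document}
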